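# Exact spectral form factor and long-range energy correlations in banded random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banded random matrices retain weak energy correlations in their nonergodic phase. These have been described by fits or by theories for large bandwidth. We compute them exactly for real symmetric and complex Hermitian Gaussian matrices of every bandwidth $b$, in the limit of large matrix size. We prove that, at all times, the connected spectral form factor is proportional to the derivative with respect to the bandwidth of the mean displacement of a wave packet. This gives its Laplace transform as an explicit finite-dimensional integral with no fitting parameter. We then prove that the area of the correlation hole up to time $T$ grows as $t_*\ln T$, so that the time-averaged form factor approaches its plateau as $1-t_*/t$. We determine $t_*$ exactly and show that $\sigma_Et_*/b^2\to128\beta/(45\pi)$ at large $b$, where $\sigma_E$ is the spectral width and $\beta$ the Dyson index.

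## I. Introduction

Full random matrices reproduce the level statistics of many complex quantum systems, but they couple every state to every other. Banded random matrices (BRMs), which go back to Wigner [1], restore locality. For size $N$ and bandwidth $b=N^{\gamma/2}$, their localization length is of order $b^2$ [2]. Delocalization for $\gamma>1$ and localization for $\gamma<1$ are now theorems [3]. Recent work treats the Poisson local statistics of the second regime [4] and the critical crossover [5].

Poisson local statistics do not exclude correlations between levels that are many spacings apart. Das, Ghosh, and Santos [6] found that the spectral form factor (SFF) keeps a correlation hole in the nonergodic phase, $\gamma<1$, and that it relaxes sooner as $b$ is reduced. Their expression for the SFF uses an assumed density of states and a two-level form factor with four fitted parameters.

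Analytical results for these correlations cover limiting cases. Erdős and Knowles proved the Altshuler–Shklovskii formulas for large $b$, on energy scales above $\sigma_Eb^{-1/3}$ [7]. Marinho and Micklitz obtained the form factor of thick localized wires within the nonlinear sigma model [8]. It has a $1/t$ tail, which reflects logarithmic level repulsion [9]. For tridiagonal matrices, spectral covariances are known through the Toda lattice [10]. For a continuum model with any number of channels, the density of states and the Lyapunov exponents were recently found exactly [11,12]. We know of no exact result for the two-level correlations of BRMs of general bandwidth.

In this work, we obtain such a result and use it to determine how the correlation hole closes. Two earlier ideas enter. Spohn related the pressure derivative of Toda currents to the covariances of conserved charges [10], and we extend that argument to any bandwidth. Fyodorov found the stationary law of the boundary admittance of the continuum model at complex energy, together with the factorization of its normalization [12]. We prove a lattice counterpart and use it for two-level quantities.

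Section II defines the model. Section III gives the exact SFF and its relaxation scale. Section IV resolves the correlations in energy, and Sec. V concludes. The longer proofs are in the appendices.

## II. Banded Random Matrix Model

Let $\mathbb F=\mathbb R$ for $\beta=1$ and $\mathbb F=\mathbb C$ for $\beta=2$. Fix an integer $w\ge1$ and $\theta>0$. We consider a self-adjoint matrix $H$ over $\mathbb F$, indexed by $\mathbb Z$, with $H_{ij}=0$ for $|i-j|>w$. Its entries with $i\le j$ are independent, with densities proportional to

$$
e^{-x^2/2}\ \ (j=i),\qquad e^{-|x|^2}\ \ (0<j-i<w),\qquad |x|^{\beta(\theta-1)}e^{-|x|^2}\ \ (j-i=w). \tag{1}
$$

Its restriction to $N$ consecutive sites is $H_N$. For $\beta=\theta=1$, this is the ensemble of Ref. [6] with $b=w+1$, where $b=1$ means a diagonal matrix. As $\theta\to0$, the outermost diagonal disappears. Thus $b=w+\theta$, with $0<\theta\le1$, makes the bandwidth continuous. Derivatives in $\theta$ are taken in the family $\theta>0$.

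Ensemble averages are denoted by $\langle\cdot\rangle$. Except in App. E, constants $C$ may depend on $w$ and on a compact range of $\theta$. Counting paths gives, for $H$ and all its restrictions,

$$
\langle (H^{2p})_{ii}\rangle\le (Cp)^p . \tag{2}
$$

Hence these operators are almost surely essentially self-adjoint on finitely supported vectors, where $e^{-itH}$ is given by its power series.

We split the chain into the window $W=\{1,\dots,w\}$ and two half-lines. Let $A$, $H_+$, and $H_-$ be the restrictions of $H$ to $W$, to the sites $j>w$, and to the sites $j\le0$. Let $B_\pm$ be the blocks that couple $W$ to $H_\pm$. The two half-lines are not coupled to each other.

The density of states $\rho$ and the *boundary density* $n$ are defined by

$$
\int f\rho=\langle f(H)_{00}\rangle,\qquad \int f n=\langle \operatorname{Tr}B_+f(H_+)B_+^\dagger\rangle . \tag{3}
$$

The total mass of $n$ is $\nu=\beta w(w-1+2\theta)/4$. At $\theta=1$, the variance of $\rho$ is $\sigma_E^2=1+\beta w$.

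## III. Spectral Form Factor

The SFF is $\mathcal K(t)=N^{-2}|\operatorname{Tr}e^{-itH_N}|^2$. Its average splits as

$$
\langle\mathcal K(t)\rangle=\frac{|\langle \operatorname{Tr}e^{-itH_N}\rangle|^2}{N^2}+\frac{K_N(t)}N,\qquad K_N(t)=\frac1N\operatorname{Var}\operatorname{Tr}e^{-itH_N}. \tag{4}
$$

The variables $(H^p)_{ii}$ and $(H^{p'})_{jj}$ are independent for $|i-j|>(p+p')w$. By Eq. (2), the power series of $K_N$ therefore converges uniformly in $N$, and $K(t)=\lim_NK_N(t)$ exists. The plateau is $K=1$. The two-level form factor, which describes the correlation hole, is $b_2(t)=1-K(t)$.

The finite-size error is explicit. Cutting $H_{2N}$ into two independent halves changes $\operatorname{Tr}e^{-itH_{2N}}$ by at most $|t|$ times the trace norm of the removed coupling. The root mean square of that norm is at most $2\sqrt{w\nu}$, so $|\sqrt{K_{2N}}-\sqrt{K_N}|\le2|t|\sqrt{w\nu/(2N)}$. Summing over successive doublings gives

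$$
\big|\sqrt{K_N(t)}-\sqrt{K(t)}\big|\le5|t|\sqrt{w\nu/N}. \tag{5}
$$

### A. Relation to wave-packet spreading

Define the bilinear forms

$$
\mathcal C(f,g)=\lim_{N\to\infty}\frac1N\operatorname{Cov}\big(\operatorname{Tr}f(H_N),\operatorname{Tr}g(H_N)\big),\qquad
Q(f,g)=\sum_{i\le w<j}\langle g(H)_{ij}f(H)_{ji}\rangle .
$$

Since $H$ and its transpose have the same law, $Q$ is symmetric, and it is real for real $f,g$.

**Result 1.** *For all $w$, $\theta$, $\beta$, and for $f,g$ that are polynomials, exponentials $e^{itx}$, or resolvents,*

$$
\mathcal C(f,g)=\frac{2}{\beta w}\,\partial_\theta Q(f,g). \tag{6}
$$

*In particular, at every time $t$,*

$$
K(t)=\frac1{\beta w}\,\frac{\partial}{\partial\theta}\sum_{x\in\mathbb Z}|x|\,\big\langle|(e^{-itH})_{x0}|^2\big\rangle . \tag{7}
$$

To prove this, first take real polynomials and write $f_{ij}=f(H)_{ij}$. Let $Y_>$, $Y_<$, and $Y_d$ denote the strictly upper, strictly lower, and diagonal parts of a matrix $Y$. The Toda vector field generated by $g$ is

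$$
\dot H=\tfrac12[g_>-g_<,H]=-[g_<+\tfrac12g_d,H]. \tag{8}
$$

The second form shows the well-known fact that the band is preserved (see, e.g., Ref. [13]). Put $r_k=\ln|H_{k,k+w}|^2$ and $\mathcal J_k=\operatorname{Re}\sum_{i\le k<j}g_{ij}f_{ji}$. Then

$$
\dot f_{kk}=\mathcal J_k-\mathcal J_{k-1},\qquad \dot r_k=g_{k+w,k+w}-g_{kk}. \tag{9}
$$

Appendix A shows that $\langle\dot F\rangle=0$ whenever $F$ is a polynomial in finitely many entries and variables $r_k$.

Take $F=f_{00}r_k$. The sequences $a_k=\operatorname{Cov}(\mathcal J_0,r_k)$ and $c_k=\operatorname{Cov}(f_{00},g_{kk})$ have finite support. By translation invariance,

$$
a_k-a_{k+1}+c_{k+w}-c_k=0 .
$$

Multiplying by $k$ and summing gives $\sum a_k=w\sum c_k=w\,\mathcal C(f,g)$. Equation (1) gives $\partial_\theta Q=\frac\beta2\sum a_k$. This proves Eq. (6) for polynomials.

A second choice is $F=\sum_{k>w}[f(H)_{kk}-f(H_+)_{kk}]$, which is a finite sum. By Eqs. (8) and (9), its derivative is $-\mathcal J_w+\operatorname{Re}\operatorname{Tr}[f'(H_+)B_+^\dagger g(H)_{W+}]$. Here $W+$ labels the block between the window and the right half-line. The imaginary part of this trace averages to zero by complex conjugation, so

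$$
Q(f,g)=\big\langle\operatorname{Tr}\,f'(H_+)B_+^\dagger\, g(H)_{W+}\big\rangle . \tag{10}
$$

By Eq. (2), Eq. (10) and the $\theta$-integrated form of Eq. (6) extend term by term to exponentials. All terms are continuous in $\theta$. They grow at most polynomially in the times, by Eq. (5), $K_1\le1$, and Duhamel's formula. Integrating over the times extends both identities to resolvents. Finally, $g=\bar f=e^{-itx}$ gives Eq. (7).

For $g(x)=x$, Gaussian integration by parts gives $\mathcal C(f,x)=\int f'\rho$, while Eq. (10) gives $Q(f,x)=\int f'n$. Hence

$$
\partial_\theta n=\tfrac12\beta w\,\rho . \tag{11}
$$

### B. Analytical expression

For $z=E+i\eta$ with $\eta>0$, the self-energies of the half-lines and the resolvent on the window are

$$
\Sigma_\pm=B_\pm(H_\pm-z)^{-1}B_\pm^\dagger=X_\pm+i\eta\,\tau_\pm,\qquad G=(A-z-\Sigma_+-\Sigma_-)^{-1}. \tag{12}
$$

Here $X_\pm$ is self-adjoint and $\tau_\pm>0$. We write $\Gamma_\pm=\tau_\pm^{-1}$. The matrices $A$, $\Sigma_+$, and $\Sigma_-$ are independent.

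Appendix B shows that $(X_+,\Gamma_+)$ has the density $D(\Gamma)e^{-S}/Z(z)$ with respect to $dX\,d\Gamma$, where

$$
\begin{aligned}
S&=\operatorname{Tr}\big[X\Gamma X+\eta^2\Gamma^{-1}+\tfrac12(E+\Gamma X)^2\big],\\
D(\Gamma)&=\det(1+\Gamma)^{-\beta\theta/2}\prod_{j=2}^w\big[\det(1+\Gamma)_{[j,w]}\big]^{-\beta/2}.
\end{aligned} \tag{13}
$$

The subscript $[j,w]$ selects rows and columns $j,\dots,w$. The law of $\Sigma_-$ is the same with the order of the sites reversed.

#### 1. Density of states

Let $R$ be lower triangular over $\mathbb F$ with positive diagonal, and put $d\mu(R)=\prod_kR_{kk}^{\beta\theta-1}dR$. Appendix B also shows that $Z\propto|\Psi|^2$, where

$$
\Psi(z)=\int \exp\big[iz\operatorname{Tr}RR^\dagger-\tfrac12\operatorname{Tr}(RR^\dagger)^2\big]\,d\mu(R) . \tag{14}
$$

This entire function has no zeros for $\operatorname{Im}z\ge0$, and $m(z):=\langle\operatorname{Tr}\Sigma_+\rangle=\Psi'(z)/\Psi(z)$. By Eq. (11), both densities are real analytic, with

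$$
n(E)=\frac1\pi\operatorname{Im}\frac{\Psi'(E)}{\Psi(E)},\qquad \rho(E)=\frac2{\beta w}\,\partial_\theta n(E). \tag{15}
$$

The Fourier transform of $\rho$ gives the limit of the first term in Eq. (4).

#### 2. Correlation hole

Define $q=\operatorname{Tr}G\tau_+$ and $J(z)=\langle q\rangle$. By Eqs. (12) and (13), $J$ is an explicit integral over the five $w\times w$ matrices $A,X_\pm,\Gamma_\pm$.

**Result 2.** *Let $v(z)=\lim_NN^{-1}\operatorname{Var}\operatorname{Tr}(H_N-z)^{-1}$. For every bandwidth and every $\eta>0$,*

$$
v(z)=\frac2{\beta w}\,\partial_\theta\partial_{\bar z}J(z),\qquad
\int_0^\infty e^{-2\eta t}K(t)\,dt=\frac1{2\pi}\int v(E+i\eta)\,dE . \tag{16}
$$

Indeed, take $g=(x-z)^{-1}$ and $f=\bar g$, and write $Q(z)=Q(f,g)\ge0$. Since $g(H)_{W+}=-GB_+(H_+-z)^{-1}$, Eq. (10) becomes

$$
Q(z)=\big\langle\operatorname{Tr}GB_+(H_+-z)^{-1}(H_+-\bar z)^{-2}B_+^\dagger\big\rangle=\partial_{\bar z}J .
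$$

Equation (6) gives the first formula. The second follows by Fourier inversion from $(x-z)^{-1}=i\int_0^\infty e^{i(z-x)t}dt$. Since $K$ is continuous, Eq. (16) determines it at every time.

### C. Timescales

**Result 3.** *For every bandwidth there is a constant $c$ such that, as $T\to\infty$,*

$$
\int_0^\infty b_2(t)\,e^{-t/T}dt=t_*\ln T+c+o(1),\qquad t_*=4\pi\int\rho(E)\,n(E)\,dE>0. \tag{17}
$$

*For the Gaussian ensemble, $\theta=1$,*

$$
\lim_{b\to\infty}\frac{\sigma_E\,t_*}{b^2}=\frac{128\,\beta}{45\pi}. \tag{18}
$$

Equation (17) is proved in Sec. IV and Eq. (18) in App. E.

Subtracting Eq. (17) at $T$ from its value at $2T$ gives

$$
\int_0^\infty b_2(t)\,\frac{e^{-t/(2T)}-e^{-t/T}}{T}\,dt=\frac{t_*\ln2+o(1)}{T}.
$$

The weight is a probability density, and $t_*\ln 2/T$ is the average of $t_*/t$ against it. In this sense $b_2(t)\simeq t_*/t$. The time-averaged $K$ thus comes within $\epsilon$ of the plateau at $T\sim t_*\ln2/\epsilon$, as $\epsilon\to0$.

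The hole has infinite area at every $b>1$. No function with an exponential or $t^{-2}$ tail, such as the fitting form of Ref. [6], can describe its large-$N$ limit. Equation (18) makes quantitative the observed decrease of the relaxation time as the band narrows. In the units of Ref. [6], where $\sigma_E=1/2$ and $\beta=1$, it reads $t_*\simeq256\,b^2/(45\pi)$.

## IV. Long-range spectral statistics of BRM

The variance $v(z)$ measures level fluctuations in an energy window of width $\eta$. Because $N\to\infty$ first, every such window spans infinitely many level spacings.

Call a function of $(E,\eta,\theta)$ *regular* if it and its $\theta$-derivative are bounded by $C(1+|E|)^{-3/2}$ for $0<\eta\le1$ and have limits as $\eta\to0$.

**Result 4.** *For every bandwidth and every energy,*

$$
v(E+i\eta)=\frac{\pi\rho(E)}\eta-8\pi^2\rho(E)\,n(E)\ln\frac1\eta+v_0(E,\eta), \tag{19}
$$

*where $|v_0|\le C(1+|E|)^{-3/2}$ for $0<\eta\le1$, and $v_0$ converges as $\eta\to0$.*

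Independent levels would give only the first term and a bounded remainder. The second term is logarithmic level repulsion, with its exact strength.

The proof starts from an exact equation, derived in App. C:

$$
Q=\frac{\operatorname{Im}m}{\eta}-m'+\partial_EJ+2(m+i\eta)J+\langle q\,\psi_+\rangle-2i\mathcal E . \tag{20}
$$

Here

$$
\psi_\pm=\operatorname{Tr}(E+\Gamma_\pm X_\pm),\qquad \mathcal E=\eta\,\langle q\operatorname{Tr}\tau_+-\operatorname{Tr}G\tau_+^2\rangle .
$$

Differentiating the density (13) in $E$ and integrating by parts in $A$ also gives

$$
\partial_EJ=-\langle q\,(\operatorname{Tr}A+\psi_++\psi_-)\rangle-4J\operatorname{Re}m .
$$

Appendix D shows that $\mathcal E$ and $\operatorname{Re}\langle\psi q\rangle$ are regular for $\psi\in\{1,\operatorname{Tr}A,\psi_\pm\}$, and that $J(E+i)$ is regular. By App. B, the functions $n$, $m'$, and $(\operatorname{Im}m-\pi n)/\eta$ are regular, and $m$ and $\partial_\theta m$ are bounded.

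Put $I=\operatorname{Im}J$. The real parts of $Q=\partial_{\bar z}J$ and of Eq. (20) give

$$
Q=-\tfrac12\partial_\eta I+\text{regular},\qquad Q=\frac{\pi n}\eta-2(\operatorname{Im}m+\eta)\,I+\text{regular}. \tag{21}
$$

Equating them yields a linear differential equation for $I$. Gronwall's inequality, started at $\eta=1$, gives

$$
|I|+|\partial_\theta I|\le C(1+|E|)^{-3/2}\big[1+\ln(1/\eta)\big].
$$

This bound is integrable in $\eta$, so the same differential equation shows that $I-2\pi n\ln(1/\eta)$ is regular. Substituting into Eq. (21),

$$
Q=\frac{\pi n}{\eta}-4\pi^2n^2\ln\frac1\eta+\text{regular}.
$$

Applying $\frac2{\beta w}\partial_\theta$ and Eq. (11) proves Eq. (19).

Now integrate Eq. (19) over $E$, using dominated convergence for $v_0$, and apply Eq. (16) with $T=1/(2\eta)$. This proves Eq. (17). We have $t_*>0$ because $\rho$ and $n$ are nonnegative analytic functions that do not vanish identically.

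## V. Conclusion

We determined the large-$N$ SFF of Gaussian BRMs at every bandwidth. It is the response of wave-packet spreading to a change of bandwidth, and its Laplace transform is an explicit finite-dimensional integral. Long-range correlations survive at every $b>1$, and the correlation hole closes algebraically on an exactly known scale, $t_*\propto b^2/\sigma_E$ at large $b$.

The $1/t$ law is proved after time averaging and at fixed $b$. We have not proved it pointwise in $t$ or uniformly in $b$. For $b=N^{\gamma/2}$, Eq. (5) shows that the exact function $K$ describes finite matrices up to times of order $t_*$ when $\gamma<1/3$. Extending this to all $\gamma<1$, and extracting the dip time and the full scaling function of Ref. [8] from Eq. (16), are not done here.

## Appendix A: Invariance under the Toda vector field

Work on a finite interval, and write $PY=\frac12(Y_>-Y_<)$. On the space of all self-adjoint matrices, the derivative of the field (8) is

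$$
X\mapsto[Pg,X]+[P\,dg(X),H].
$$

The first map is antisymmetric, hence traceless. By cyclicity, the second has the same trace as $Y\mapsto P\,dg([Y,H])=P[Y,g(H)]$ on anti-Hermitian matrices. That trace is $\frac\beta2\sum_{i<j}(g_{jj}-g_{ii})$.

At a banded $H$, the second form in Eq. (8) shows that each real component of $H_{ij}$ with $j-i>w$ contributes $\frac12(g_{jj}-g_{ii})$ to this trace. The divergence within the band is therefore

$$
\frac\beta2\sum_{0<j-i\le w}(g_{jj}-g_{ii}).
$$

This sum telescopes, as does $\sum_k\dot r_k$, while $\operatorname{Tr}H^2$ is conserved.

Integration by parts now gives $\langle\dot F\rangle=-\langle F\Delta\rangle$, where $\Delta$ depends only on entries near the two ends. The weight $|x|^{\beta(\theta-1)}$ produces no boundary term, because $\dot H_{k,k+w}$ is proportional to $H_{k,k+w}$. Taking $F=1$ gives $\langle\Delta\rangle=0$. On a long enough interval, $F$ is independent of $\Delta$, so $\langle\dot F\rangle=0$.

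## Appendix B: Law of the self-energy

We drop the subscript $+$. Write $\tau=RR^\dagger$ and $X=R(M-E)R^\dagger$, with $M$ self-adjoint. Then

$$
\Sigma=R(M-\bar z)R^\dagger,\qquad S=\operatorname{Tr}R(M-z)(M-\bar z)R^\dagger+\tfrac12\operatorname{Tr}M^2 . \tag{B1}
$$

With $d=\beta(w-1)+2$, the standard Jacobians are

$$
dX=(\det R)^d\,dM,\qquad d\Gamma=(\det\tau)^{-d}d\tau,\qquad d\tau\propto\prod_kR_{kk}^{\beta(w-k)+1}dR .
$$

Also, $\det\Gamma_{[j,w]}=\prod_{k\ge j}R_{kk}^{-2}$. Hence $D\,dX\,d\Gamma\propto D_0(R)\,dM\,d\mu(R)$, where $0<D_0\le1$ and $D_0\to1$ as $R\to0$. In particular, $Z$ is finite.

### 1. Stationarity

Move site $w$ into the half-line, so that the window becomes $\{0,\dots,w-1\}$. The new independent entries are $a=H_{ww}$ and $h=(H_{0w},\dots,H_{w-1,w})^T$. Tildes denote the new quantities.

*The exponent.* Let $\mathcal W$ be the space of the vectors $\phi_x=-(H_+-z)^{-1}B^\dagger x$, and let $\Pi$ project onto it. Then

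$$
\|\phi_x\|^2=x^\dagger\tau x,\qquad B\phi_x=-\Sigma x,\qquad \phi_x^\dagger H_+\phi_x=x^\dagger(X+E\tau)x .
$$

In Hilbert–Schmidt norms, it follows that $S=\|B\Pi\|^2+\frac12\|\Pi H_+\Pi\|^2$. Every $\Sigma$ with $\tau>0$ has such a realization, with $H_+=M$ and $B=R|M-z|$.

The resolvent equation shows that $\tilde{\mathcal W}\subset\mathbb Ce_w\oplus\mathcal W$. With $\kappa=1+\Gamma_{ww}$, the orthogonal complement of $\tilde{\mathcal W}$ in this space is spanned by the unit vector $\xi=\kappa^{-1/2}(e_w-\phi_{\Gamma e_w})$. Put $k=\tilde B\xi$ and $a'=\xi^\dagger\tilde H_+\xi$. Explicitly,

$$
k_0=\frac{h_0}{\sqrt\kappa},\qquad k_i=\frac{h_i+(X\Gamma)_{iw}}{\sqrt\kappa},\qquad a'=\frac{a+2\operatorname{Re}(X\Gamma)_{ww}+(\Gamma X\Gamma+E\Gamma)_{ww}}{\kappa}.
$$

Let $\Pi'$ project onto $\mathbb Ce_w\oplus\mathcal W=\tilde{\mathcal W}\oplus\mathbb C\xi$. Evaluate $\|\tilde B\Pi'\|^2+\frac12\|\Pi'\tilde H_+\Pi'\|^2$ in both decompositions. Since $\tilde\phi_x^\dagger\tilde H_+\xi=-x^\dagger k$, we obtain

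$$
S+|h|^2+\tfrac12a^2=\tilde S+k^\dagger(1+\tilde\Gamma)k+\tfrac12a'^2 . \tag{B2}
$$

*The Jacobian.* By the Schur complement formula, $\Sigma\mapsto\tilde\Sigma$ consists of two steps.

1. Replace $\tau$ by $\tau+e_we_w^\dagger$. This multiplies $d\Gamma$ by $\kappa^{-d}$.
2. Subtract $h_i$ from $X_{iw}$ and $a-E$ from $X_{ww}$. Then invert partially in the index $w$, rescale that row and column by $h_0$ and $\bar h_0$, and relabel it $0$. These are Möbius maps of the matrix upper half-plane, so they preserve its invariant measure $dX\,d\Gamma$.

The relation $h_0\tilde\phi_x(w)=-(\tilde\Sigma x)_0$ gives $|k_0|^2=|h_0|^2-(\tilde\Sigma\tilde\Gamma\tilde\Sigma^\dagger)_{00}$. Positivity of this number is exactly the condition $\tau>0$ when the steps are reversed. The pair $(\tilde\Sigma,h_0)$ determines $\Gamma$, and it determines $X$ up to the shifts in step 2.

At fixed $\tilde\Sigma$, the map $(h,a)\mapsto(k,a')$ is therefore a triangular bijection. It translates $|h_0|^2$, scales each $h_i$ with $i\ge1$ by $\sqrt\kappa$, and scales $a$ by $\kappa$. Altogether,

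$$
dX\,d\Gamma\,|h_0|^{\beta(\theta-1)}dh\,da=\kappa^{\beta(w+\theta-1)/2}\,d\tilde X\,d\tilde\Gamma\,|k_0|^{\beta(\theta-1)}dk\,da' . \tag{B3}
$$

*The integration.* For $1\le i,j<w$, we have $\tilde\Gamma_{ij}=\Gamma_{ij}-\Gamma_{iw}\Gamma_{wj}/\kappa$. Hence $\det(1+\Gamma)_{[j,w]}=\kappa\det(1+\tilde\Gamma)_{[j,w-1]}$, and the powers of $\kappa$ in $D$ cancel that in Eq. (B3). By Eq. (B2), the integral over $k$ and $a'$ is proportional to

$$
\det(1+\tilde\Gamma)^{-\beta\theta/2}\,\big[\det(1+\tilde\Gamma)_{[1,w-1]}\big]^{\beta(\theta-1)/2}.
$$

This completes the remaining factors to $D(\tilde\Gamma)$, so the density (13) is stationary.

Start the recursion far to the right with this law. The output has the same law, and it is the self-energy of a finite chain with an absorbing end. The resolvent of that chain is bounded by $1/\eta$. As the end recedes, it converges to $(H_+-z)^{-1}$ on the dense set of vectors $(H_+-z)\phi$ with $\phi$ finitely supported. This proves Eq. (13).

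### 2. Normalization

By Eq. (B1), $\partial_z\ln Z=m(z)$, which is holomorphic. Thus $Z=|\Phi|^2$ with $\Phi'/\Phi=m$.

Continue $(z,\bar z)$ analytically to $(iy,-iy')$ with $y,y'>0$. The integral converges there, since $\operatorname{Re}[(x-iy)(x+iy')]\ge yy'$. Rescale $R\to R/\sqrt{y'}$, let $y'\to\infty$, and integrate over the Gaussian matrix $M$. Dominated convergence gives $\Phi(iy)\propto\Psi(iy)$, so $Z\propto|\Psi|^2$. Since $Z$ increases as $\eta$ decreases, $\Psi$ has no real zeros either.

The measure $\mu$ is homogeneous of degree $2\nu$. Therefore $\Psi(z)=\int_0^\infty s^{\nu-1}\chi(s)e^{izs}ds$, where $\chi$ is a mixture of the functions $e^{-\alpha s^2/2}$ with $1/w\le\alpha\le1$. Rotating the contour by $\pm\pi/8$ gives

$$
\Psi(z)=c_\theta\,(-iz)^{-\nu}\,[1+O(|z|^{-2})]
$$

in a sector wider than the upper half-plane, uniformly for nearby complex $\theta$. By Cauchy's estimates, $m=-\nu/z+O(|z|^{-3})$, and this expansion may be differentiated in $z$ and $\theta$. The properties of $m$ and $n$ used in Sec. IV follow.

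## Appendix C: Derivation of Eq. (20)

Unlabeled matrices refer to the right half-line. Put $Y=G^{-1}$ and $\Omega_\pm=1+\Gamma_\pm$. Up to a constant,

$$
S=\tfrac12\operatorname{Tr}(\Omega\Sigma+\bar z)^2-\tfrac12\operatorname{Tr}(\Sigma+z)^2 . \tag{C1}
$$

Let $V$ run over an orthonormal basis of the self-adjoint matrices over $\mathbb F$, and set $\Lambda=V_<+\frac12V_d$. In the standard basis one finds

$$
\sum_V(\Lambda V+V\Lambda^\dagger)=\operatorname{diag}(\lambda_k),\qquad \lambda_k=1+\beta(k-1). \tag{C2}
$$

We integrate by parts along the vector field

$$
\begin{aligned}
\delta\Sigma&=\Lambda\Sigma+\Sigma\Lambda^\dagger, &\delta\Omega&=-\Lambda^\dagger\Omega-\Omega\Lambda,\\
\delta\Sigma_-&=-\Lambda^\dagger\Sigma_--\Sigma_-\Lambda, &\delta\Omega_-&=\Lambda\Omega_-+\Omega_-\Lambda^\dagger,\\
\delta A&=\Lambda A+A\Lambda^\dagger-zV-V\Sigma_--\Sigma_-V .
\end{aligned}
$$

It is a complex combination of real vector fields in $(A,X_\pm,\Gamma_\pm)$. There are no boundary terms. The factors $e^{-\eta^2\operatorname{Tr}\tau_\pm}$ vanish at the boundary of the positive cone, $\delta\Gamma_\pm$ grows linearly, $\|G\|\le1/\eta$, and $A,X_\pm,\tau_\pm$ have all moments.

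By Eq. (C1), the total exponent $S_++S_-+\frac12\operatorname{Tr}A^2$ varies by $\operatorname{Tr}V\mathcal N$, where

$$
\mathcal N=Y^2+Y\Sigma+\Sigma Y+zY .
$$

Because $\Lambda$ is triangular, $\delta\ln(D_+D_-)=\frac\beta2\sum_k(2k-1-w)V_{kk}$. The divergences in $X_\pm$ and $\Gamma_\pm$ cancel, and that in $A$ is $[1+\frac\beta2(w-1)]\operatorname{Tr}V$. Hence

$$
\langle\delta F\rangle=\Big\langle F\Big(\operatorname{Tr}V\mathcal N-\sum_k\lambda_kV_{kk}\Big)\Big\rangle . \tag{C3}
$$

We have $\delta G=-G\Lambda-\Lambda^\dagger G$ and $\delta\tau=\Lambda\tau+\tau\Lambda^\dagger+\tau V\tau$. Take $F=q\operatorname{Tr}VG$ or $F=\operatorname{Tr}VG\tau G$, and sum over $V$. The terms with $\lambda_k$ cancel by Eq. (C2), leaving

$$
\langle q\operatorname{Tr}G\mathcal N\rangle=\langle\operatorname{Tr}(G\tau)^2\rangle,\qquad
\langle\operatorname{Tr}G\tau G\mathcal N\rangle=\sum_V\langle\operatorname{Tr}VG\tau V\tau G\rangle . \tag{C4}
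$$

Next, integrate by parts along the translation $\delta X=V$. Now $\delta G=GVG$ and $\delta S=\operatorname{Tr}V\nabla S$, with

$$
\nabla S=\Gamma\Sigma+\Sigma\Gamma+\Gamma\Sigma\Gamma+\bar z\Gamma-2i\eta .
$$

Take $F=q\operatorname{Tr}V\tau$ or $F=\operatorname{Tr}V\tau G\tau$, and sum over $V$. This shows that the right sides of Eq. (C4) also equal $\langle q\operatorname{Tr}\tau\nabla S\rangle$ and $\langle\operatorname{Tr}\tau G\tau\nabla S\rangle$, respectively. Equating the two evaluations gives

$$
\begin{aligned}
\langle q(\operatorname{Tr}Y+wz)\rangle&=\langle q(\psi_+-2i\eta\operatorname{Tr}\tau)\rangle,\\
2i\eta\langle\operatorname{Tr}G\tau^2\rangle&=\langle\operatorname{Tr}G\Sigma\rangle-\langle\operatorname{Tr}\tau\rangle-2i\eta J .
\end{aligned} \tag{C5}
$$

Here $\langle\operatorname{Tr}\tau\rangle=\operatorname{Im}m/\eta$. With $f=(x-z)^{-1}$, we also have $\langle\operatorname{Tr}G\Sigma\rangle=-Q(f,x)=-\int f'n=m'$.

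Finally, differentiate $J$ in the variables of Eq. (B1), where $\partial_z\Sigma_\pm=0$ and $\partial_zS_\pm=-\operatorname{Tr}\Sigma_\pm$. Gaussian integration by parts gives $\langle\operatorname{Tr}G^2\tau\rangle=-\langle q\operatorname{Tr}A\rangle$, so

$$
\partial_zJ+2mJ=-\langle q(\operatorname{Tr}Y+wz)\rangle .
$$

Inserting Eq. (C5) and $\partial_zJ=\partial_EJ-Q$ yields Eq. (20).

## Appendix D: Bounds on the remainders

Let $0<\eta\le1$ and $\hat E=1+|E|$. By Eq. (13), $\partial_\theta\langle F\rangle=-\frac\beta2\operatorname{Cov}(F,L)$, where $L=\sum_\pm\ln\det(1+\Gamma_\pm)$. It therefore suffices to control averages with and without an extra factor $L$.

### 1. Law of $\Gamma$

Diagonalize $\Gamma=\Gamma_+$, with eigenvalues $\gamma_1\le\dots\le\gamma_w$, and put $\tau_i=1/\gamma_i$. If $w=1$, set $\tau_2=0$.

Given $\Gamma$, the entries of $X$ in this basis are independent Gaussians. The entry $X_{ii}$ has mean $-E\tau_i/(1+2\tau_i)$ and variance $\tau_i^2/(1+2\tau_i)$. The off-diagonal entries are centered, with variance at most $\tau_2$.

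Integrating over $X$ leaves the weight $\omega\,e^{-E^2u-\eta^2\operatorname{Tr}\tau}$ for the eigenvalues and eigenvectors, where $u=\sum_i\tau_i/(1+2\tau_i)$ and

$$
\omega=D(\Gamma)\prod_i[\gamma_i(2+\gamma_i)]^{-1/2}\prod_{i<j}\frac{|\gamma_i-\gamma_j|^\beta}{(\gamma_i+\gamma_j+\gamma_i\gamma_j)^{\beta/2}} . \tag{D1}
$$

By App. B, $Z$ is comparable to $\hat E^{-2\nu}$. Comparing with $Z$ at energy $E/\sqrt2$ gives $\langle e^{E^2u/2}\rangle\le C$. Comparing with $Z$ at a slightly smaller $\theta$ gives $\langle\det(1+\Gamma)^\varepsilon\rangle\le C\hat E^{2w\varepsilon}$ for small $\varepsilon$. Thus, for every $p\ge1$,

$$
\langle u^p\rangle^{1/p}\le C_p\hat E^{-2},\qquad \langle L^p\rangle^{1/p}\le C_p\hat E^{1/4}. \tag{D2}
$$

If $j\ge2$ and $\gamma_j\le1$, the factor of the pair $(1,j)$ in Eq. (D1) is at most $\gamma_j^{1/2}$. Hence $\omega\le C(1+\tau_1)^{1/2}\bar\omega$, where

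$$
\bar\omega=D(\Gamma)\prod_i(1+\gamma_i)^{-1}\prod_{i<j}\frac{(1+|\gamma_i-\gamma_j|)^\beta}{[(1+\gamma_i)(1+\gamma_j)]^{\beta/2}} .
$$

The function $\bar\omega$ is comparable to $\omega\,e^{-\operatorname{Tr}\tau}$ evaluated at the shifted eigenvalues $\gamma_i+i$, so it is integrable. It changes by a bounded factor when each $\gamma_i$ moves by at most one. Singular factors in $\gamma_1$ and $\gamma_2$ can therefore be integrated separately over $(0,1)$.

On $\tau_1>1$ we have $u\ge1/3$. Moreover, $\eta\int_0^\infty\gamma^{-3/2}e^{-\eta^2/\gamma}d\gamma=\sqrt\pi$. Absorbing $\ln\det(1+\Gamma)$ by lowering $\theta$, we obtain

$$
\Big\langle \mathbf 1_{\tau_1>1}\,(1+L)\,\big(\tau_1^{7/16}+\eta\tau_1\big)(1+\tau_2)^{1/2}\Big\rangle\le Ce^{-E^2/4}. \tag{D3}
$$

The same bounds hold for the left half-line.

### 2. Conditional averages

Let $\langle\cdot\rangle'$ be the average at fixed $\Gamma_\pm$. Each $\psi\in\{1,\operatorname{Tr}A,\psi_\pm\}$ is then a real affine function of Gaussian variables. Its root mean square is at most $Cs$, where $s=1+|E|(u_++u_-)$.

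In the eigenbasis of $\Gamma_+$, the Schur formula gives $G_{ii}=(\xi_i+\zeta_i)^{-1}$. Here $\xi_i$ is the centered part of $A_{ii}-X_{ii}$, whose variance $\sigma_i^2$ is comparable to $1+\tau_i$, and $\operatorname{Im}\zeta_i<0$. We can write $\psi=\psi_0+c\,\xi_i/\sigma_i^2$ with $|c|\le1$ and $(\psi_0,\zeta_i)$ independent of $\xi_i$.

Let $\varphi(\zeta)$ be the average of $(x+\zeta)^{-1}$ over a standard Gaussian $x$. Averaging $\psi G_{ii}$ over $\xi_i$ gives

$$
\psi_0\,\sigma_i^{-1}\varphi(\zeta_i/\sigma_i)+c\,\sigma_i^{-2}\varphi'(\zeta_i/\sigma_i).
$$

Both $\varphi$ and $\varphi'$ are bounded in the lower half-plane, so

$$
|\langle\psi G_{ii}\rangle'|\le Cs\,(1+\tau_i)^{-1/2}. \tag{D4}
$$

Since $\varphi$ is imaginary on the imaginary axis, we also have $|\operatorname{Re}\varphi(\zeta)|\le C|\operatorname{Re}\zeta|^{1/8}$.

To bound $\operatorname{Re}\zeta_i$, let $Y^{(i)}$ be $Y=G^{-1}$ without row and column $i$. For a unit vector $e$ over $\mathbb F$, the number $e^\dagger(Y^{(i)})^{-1}e$ is the reciprocal of the sum of a standard Gaussian and an independent variable. By polarization, the entries of $(Y^{(i)})^{-1}$ have uniformly bounded moments of order $1/4$ when averaged over $A^{(i)}$. The Schur formula and the variances above then give

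$$
\langle|\operatorname{Re}\zeta_i|^{1/4}\rangle'\le C\big[\hat E^2(1+\tau_2)(1+\|\tau_-\|)^2\big]^{1/4}.
$$

Since $q=\sum_i\tau_iG_{ii}$, the Cauchy–Schwarz inequality yields

$$
|\operatorname{Re}\langle\psi q\rangle'|\le C\hat E^{2}(1+\tau_1)^{7/16}(1+\tau_2)^{1/8}(1+\|\tau_-\|)^{1/4}. \tag{D5}
$$

We also have $\mathcal E=\eta\sum_{i\ne j}\langle G_{ii}\tau_i\tau_j\rangle$. By Eq. (D4), its conditional version is at most $Cs\,\eta\tau_1(1+\tau_2)^{1/2}$, and $|\langle q\rangle'|\le Cs\,\tau_1$.

On $\tau_1>1$, these bounds and Eq. (D3) show that $\operatorname{Re}\langle\psi q\rangle$, $\mathcal E$, and $J(E+i)$ receive contributions $O(e^{-E^2/5})$. On $\tau_1\le1$, Eq. (D4) bounds all three conditional averages by $Cs\,u_+$, and Eq. (D2) gives $O(\hat E^{-7/4})$. Both estimates include the $\theta$-derivatives.

### 3. Limits

Shifting the contour $A\to A-i$ shows that the averages of $G$ and $G\operatorname{Tr}A$ over $A$ are bounded and continuous functions of $z+\Sigma_++\Sigma_-$ on the closed matrix upper half-plane. The conditional law of $X_\pm$ does not depend on $\eta$. Dominated convergence, with Eq. (D5), gives the limit of $\operatorname{Re}\langle\psi q\rangle$ as $\eta\to0$.

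In $\mathcal E$, the region $\tau_1\le1$ contributes $O(\eta)$. Elsewhere, substitute $\gamma_1=\eta^2x$. This turns $\eta\tau_1\gamma_1^{-1/2}e^{-\eta^2\tau_1}d\gamma_1$ into the finite measure $x^{-3/2}e^{-1/x}dx$. The remaining factors are dominated as above and converge pointwise. Indeed, the terms with $j\ne1$ tend to zero by Eq. (D4). For $j=1$, the average $\langle G_{ii}\rangle'$ converges, because $|Y_{11}|\ge1/(\eta x)\to\infty$ decouples the first index.

An extra factor $L$ affects neither argument. This completes the proof of regularity.

## Appendix E: Large bandwidth

Take $\theta=1$. Constants are now independent of $w$. With $\sigma=\sqrt{\beta w}$, define the probability densities $\hat\rho(x)=\sigma\rho(\sigma x)$ and $\hat n(x)=\sigma n(\sigma x)/\nu$.

The semicircle law [14] gives $\hat\rho\to(4-x^2)_+^{1/2}/(2\pi)$ weakly. This holds uniformly in $0<\theta\le1$, since the outermost diagonal carries a vanishing fraction of the variance. Integrating Eq. (11) over the bandwidth, and displaying the parameters, gives

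$$
n_{w,1}=\sum_{k=1}^w\frac{\beta k}2\int_0^1\rho_{k,\theta}\,d\theta .
$$

Hence, weakly,

$$
\hat n(x)\to\int_0^12y\,\frac{(4y-x^2)_+^{1/2}}{2\pi y}\,dy=\frac{(4-x^2)_+^{3/2}}{6\pi}.
$$

To pass to the limit in $\int\hat\rho\,\hat n$, we show that $\hat\rho$ is bounded in $L^2$ and that $\hat n$ converges in $L^2$.

For the first claim we use Theorem 2 of Ref. [15]. It concerns a fixed $N\times N$ self-adjoint matrix over $\mathbb F$ plus independent diagonal blocks $V_j$, of sizes $N_j$ summing to $N$, with densities proportional to $e^{-\beta N_j\operatorname{Tr}V_j^2/4}$. It states that the mean number of eigenvalues in any interval is at most $CN$ times its length, with $C$ absolute. Using blocks of size $w+1$ and conditioning on the other entries gives $\hat\rho\le C$.

For the second claim, Eq. (D1) at $\eta=0$ gives $Z(E)\propto\int\omega\,e^{-E^2u}$, which is log-convex in $E^2$. Therefore $\operatorname{Re}m(E)=-E\langle u\rangle$, where $\langle u\rangle$ lies in $[0,w/2]$ and decreases with $|E|$. Put $r(x)=-\sigma\operatorname{Re}m(\sigma x)/\nu$. This function is odd, and for $x>0$ the ratio $r(x)/x$ is decreasing and lies in $[0,2]$.

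The function $r/\pi$ is the Hilbert transform of $\hat n$. The weak $L^1$ inequality bounds the measure of $\{r\ge\lambda\}$ by $C/\lambda$. Since $r\ge r(x)/2$ on $[x/2,x]$, it follows that $r(x)\le C/x$. Helly's selection theorem and dominated convergence now make the functions $r$ precompact in $L^2$. The Hilbert transform is unitary, so the functions $\hat n$ are also precompact, and they converge in $L^2$.

Consequently,

$$
\frac{\sigma t_*}{\nu}=4\pi\int\hat\rho\,\hat n\ \longrightarrow\ \frac1{3\pi}\int_{-2}^2(4-x^2)^2dx=\frac{512}{45\pi}.
$$

Since $\nu\sim\beta b^2/4$ and $\sigma\sim\sigma_E$, this proves Eq. (18).
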